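\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{family}[theorem]{Families}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bfg}{\mathbf{g}}
\newcommand{\kx}{\Bbbk^\times}
\newcommand{\Kweyl}{K_{\mathrm{Weyl}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\den}{den}
\DeclareMathOperator{\dpb}{dpb}
\DeclareMathOperator{\fht}{fht}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Logarithmic brackets in Poisson fields]{Logarithmic brackets in Poisson fields\\ of two variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
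Goodearl and Zhang used Poisson valuations to show that some Poisson
structures on $\Bbbk(x,y)$ do not become polynomial after any change of
variables, or even after any embedding into another such field. We prove
their theorem in a few lines from unique factorization and the Leibniz
rule, and sharpen it to a divisibility between denominators. The same
lemma gives short proofs of their results on isomorphisms, automorphisms,
embeddings, and the Dixmier property for four families of Poisson fields.
\end{abstract}

\maketitle

\section*{Introduction}

Let $\Bbbk$ be a field of characteristic zero. Each $\bff\in\Bbbk(x,y)$
defines a Poisson bracket on $\Bbbk(x,y)$ by
$$
\{u,v\}=\bff\,J(u,v),\qquad J(u,v):=u_xv_y-u_yv_x .
$$
Following Goodearl and Zhang \cite{GZ}, we denote the resulting Poisson
field by $K\{\bff\}$ and call $\bff$ its \emph{flag}. The basic examples are
$\Kweyl=K\{1\}$ and $K_q=K\{qxy\}$ for $q\in\kx$. The flag depends on the
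choice of generators. The \emph{flag height} $\fht(K)$ is the least degree
of a polynomial $\bfg$ with $K\cong K\{\bfg\}$, and is $\infty$ if no such
polynomial exists.

\begin{question}[Polynomial Flag Problem {\cite[Question 0.10]{GZ}}]
Is $\fht(K\{\bff\})$ finite for all nonzero $\bff$?
\end{question}

Goodearl and Zhang showed that it is not, and that no bound on the number
of prime factors in the denominator of the flag suffices either. To state
their theorem, call a pair $(X,Y)$ with $\Bbbk(X,Y)=\Bbbk(x,y)$ a
\emph{frame}. For $h\in\Bbbk(x,y)$, count the non-associate primes of
$\Bbbk[X,Y]$ that divide the reduced denominator of $h$, and let $\dpb(h)$
be the minimum of this count over all frames. Write $\den(h)$ for the
reduced denominator of $h$ in $\Bbbk[x,y]$. Let $G_w$ be the set of those
$\bfg$ for which $\den(\bfg)$ has at most $w$ non-associate prime factors.

\begin{theorem}\label{main}
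Let $K=K\{xyf(h)\}$, where $h\in\Bbbk(x,y)$ and $f\in\Bbbk[t]$ has degree
$d\ge2$. Let $w$ be a nonnegative integer.
\begin{enumerate}
\item For any $\bfg\in\Bbbk(x,y)$ and any Poisson morphism
$\varphi:K\to K\{\bfg\}$,
$$\den(\varphi(h))^{d-1}\quad\text{divides}\quad\den(\bfg).$$
\item If $\dpb(\varphi(h))>w$ for all $\Bbbk$-algebra endomorphisms
$\varphi$ of $\Bbbk(x,y)$, then $K$ has no Poisson morphism to any
$K\{\bfg\}$ with $\bfg\in G_w$.
\item If $\dpb(h)>0$, then $\fht(K)=\infty$.
\item The hypothesis of {\rm(2)} holds if $h=\rho(u)$, where
$u\in\Bbbk(x,y)\setminus\Bbbk$ and $\rho\in\Bbbk(t)$ has at least $w+2$
distinct poles in $\Bbbk$.
\end{enumerate}
\end{theorem}

Parts (2) and (3) are \cite[Theorem 8.6 and Example 8.5]{GZ}, and part (4)
contains the examples supplied by \cite[Lemma 8.2(2)]{GZ}. Part (1) is the
sharper statement from which (2) and (3) will follow at once.

The original proof uses the Poisson valuations of Huang, Tang, Wang, and
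Zhang \cite{HTWZ}. One intersects the valuation rings of all $1$-valuations
to form a subalgebra ${}^1\Gamma_0(K)$, shows that it is functorial and
contains $h$ \cite[Lemma 3.7, Corollary 3.11]{GZ}, and bounds it by applying
the controlling theorem \cite[Theorem 4.3]{HTWZ} to a localization of
$\Bbbk[x,y]$. None of this is needed below. We observe instead that
$\{u,v\}/(uv)$ turns products into sums in each argument, so factoring $u$
and $v$ into primes displays its denominator (Lemma \ref{key}).

The same lemma handles the four families studied in \cite{GZ}.

\begin{family}
These consist of the fields $K\{\bff\}$ where $\bff$ is, respectively,
\begin{enumerate}
\item a Laurent monomial $qx^ay^b$;
\item $p(x)xy$ with $p\in\Bbbk[x]$;
\item a homogeneous polynomial;
\item a product $f(x)g(y)$ of polynomials.
\end{enumerate}
\end{family}

For these families, under the hypotheses imposed in \cite{GZ}, we recover
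the isomorphism and embedding criteria and the two automorphism theorems
\cite[Theorems 6.6 and 7.5]{GZ}. We also recover the results on the
\emph{Dixmier property}, which asks that all Poisson endomorphisms be
bijective. We do not recompute the valuation invariants of \cite{GZ}, nor
the automorphism group of $K_q$, for which see \cite{Bl}.

The flags $xyf(h)$, and the idea that the relation $\{x,y\}=xyf(h)$
restricts the poles of $h$, are due to Goodearl and Zhang. Goodearl and
Launois \cite[\S5]{GL} used the quotients $\{u,v\}/(uv)$ to distinguish the
fields $K_q$. Lemma \ref{key} is an elementary form of the classical fact
that $\frac{du}{u}\wedge\frac{dv}{v}$ has at most simple poles, which is
familiar in the study of maps preserving a $2$-form; see, e.g., \cite{Be}.
In that setting, Diller and Lin \cite[\S3.1]{DL} gave $2$-forms whose zeros
cannot be removed on any smooth projective model, a projective analog of
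Theorem \ref{main}(3). What this note adds is that Lemma \ref{key} can
replace the theory of Poisson valuations in the proofs.

The lemma is proved in Section 1 and Theorem \ref{main} in Section 2; these
two sections rely on no outside results. Section 3 treats families (1) and
(2), and Section 4 treats families (3) and (4).

\subsection{Conventions}
The field $\Bbbk$ need not be algebraically closed. Morphisms are
$\Bbbk$-algebra maps between fields, and so are injective. By the chain
rule, $\varphi:K\{\bff\}\to K\{\bfg\}$ is Poisson exactly when
\begin{equation}\label{poi}\tag{E0.1}
\varphi(\bff)=J(\varphi(x),\varphi(y))\,\bfg .
\end{equation}
Two elements with nonzero bracket are algebraically independent.
Denominators are taken up to scalars, and $\deg0=-\infty$.

\section{Logarithmic brackets}

For nonzero elements $u,v$ of a Poisson field, set
$$[u,v]:=\frac{\{u,v\}}{uv}.$$
This expression is skew-symmetric, vanishes when $u$ or $v$ is a scalar, and
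is preserved by Poisson morphisms. The Leibniz rule says that
\begin{equation}\label{add}\tag{E1.0.1}
[u_1u_2,v]=[u_1,v]+[u_2,v].
\end{equation}

\begin{lemma}\label{key}
If $u,v$ are nonzero elements of $K\{\bfg\}$, then
$$[u,v]=\bfg\,\frac ce$$
for some $c,e\in\Bbbk[x,y]$ with $e$ squarefree and $\deg c\le\deg e-2$.
\end{lemma}

\begin{proof}
Write $u$ and $v$ as scalars times products of integer powers of
non-associate primes $\pi_1,\dots,\pi_m\in\Bbbk[x,y]$. By \eqref{add} and
skew-symmetry, $[u,v]$ is an integer combination of the elements
$$[\pi_i,\pi_j]=\bfg\,\frac{J(\pi_i,\pi_j)}{\pi_i\pi_j},\qquad i<j .$$
Put these fractions over the common denominator $e:=\pi_1\cdots\pi_m$. The
degree bound holds because $\deg J(\pi_i,\pi_j)\le\deg(\pi_i\pi_j)-2$.
\end{proof}

\section{The polynomial flag problem}

\begin{proof}[Proof of Theorem \ref{main}]
(1) Write $\varphi(h)=r/s$ in lowest terms. Since $[x,y]=f(h)$ in $K$,
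Lemma \ref{key} gives
$$f(r/s)=[\varphi(x),\varphi(y)]=\bfg\,\frac ce,\qquad e\text{ squarefree}.$$
The polynomial $s^df(r/s)$ is congruent modulo $s$ to a nonzero scalar
multiple of $r^d$, so it is coprime to $s$. Hence the left side has
denominator $s^d$, and $s^d$ divides $\den(\bfg)\,e$. A prime occurring
$m\ge1$ times in $s$ therefore occurs at least $dm-1\ge(d-1)m$ times in
$\den(\bfg)$.

(2) Suppose $\varphi:K\to K\{\bfg\}$ is Poisson and $\bfg\in G_w$. By (1),
$\den(\varphi(h))$ divides $\den(\bfg)$. The frame $(x,y)$ then shows that
$\dpb(\varphi(h))\le w$, contrary to hypothesis.

(3) Suppose $\varphi:K\to K\{\bfg\}$ is an isomorphism and $\bfg$ is a
polynomial. By (1), $\varphi(h)\in\Bbbk[x,y]$. So $h$ is a polynomial in the
frame $(\varphi^{-1}(x),\varphi^{-1}(y))$, that is, $\dpb(h)=0$.

(4) We have $\varphi(h)=\rho(\varphi(u))$ with $\varphi(u)\notin\Bbbk$. In
any frame, write $\varphi(u)=r/s$ in lowest terms. As $b$ runs over the
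poles of $\rho$ in $\Bbbk$, the polynomials $r-bs$ are coprime to each other
and to $s$. At most one of them is a scalar, since otherwise $r$ and $s$
would be scalars. Along any prime factor of $r-bs$, the function $r/s$ takes
the value $b$, so $\rho(r/s)$ has a pole there. This yields at least $w+1$
non-associate primes in the denominator of $\varphi(h)$.
\end{proof}

The exponent $d-1$ in part (1) is optimal: take $h=1/x$, $f=t^d$, and let
$\varphi$ be the identity of $K\{y/x^{d-1}\}$. To answer the Polynomial Flag
Problem alone, the following suffices.

\begin{example}
The field $K\{xy(x^2+x^{-2})\}$ embeds in no $K\{\bfg\}$ with $\bfg$ a
polynomial. Indeed, if $x\mapsto r/s$ in lowest terms, then $[x,y]$ maps to
$(r^4+s^4)/(rs)^2$, which is also in lowest terms. Lemma \ref{key} makes
$(rs)^2$ squarefree. So $r/s$ is a scalar, contradicting injectivity.
\end{example}

\section{Families (1) and (2): $K\{p(x)xy\}$}

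For nonzero $p\in\Bbbk[x]$, let $K_p:=K\{p(x)xy\}$, so that $[x,y]=p(x)$.
For constant $p$ this agrees with the notation $K_q$. Degree one gives
nothing new. If $a,q\in\kx$, then $[a+q/x,\,y^{-1}]=q$ in $K_{ax+q}$ and
$\{-(axy)^{-1},y\}=1$ in $K_{ax}$. Thus $K_{ax+q}\cong K_q$ and
$K_{ax}\cong\Kweyl$.

Family (1) reduces to family (2). Its members satisfy $[x,y]=q(x^ay^b)^n$
with $\gcd(a,b)=1$ and $n\ge0$. Choose integers $c,d$ with $ad-bc=1$. By
\eqref{add}, the frame $X=x^ay^b$, $Y=x^cy^d$ satisfies $[X,Y]=qX^n$. If
$\Bbbk$ is algebraically closed, we may rescale $X$. Every member of family
(1) is then isomorphic to some $K_q$, or to $K_{x^n}$ for some $n\ge1$.

\begin{proposition}\label{two}
Let $p_1,p_2\in\Bbbk[x]$ be nonzero, with $\deg p_1\ge2$.
\begin{enumerate}
\item If $K_{p_1}$ embeds in $K\{\bfg\}$ with $\bfg\in\Bbbk[x,y]$, then
$\deg\bfg\ge\deg p_1+2$. In particular, $\fht(K_{p_1})=\deg p_1+2$.
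\item The Poisson morphisms $K_{p_1}\to K_{p_2}$ are exactly the maps
$x\mapsto u$, $y\mapsto\eta y^z$, where $u\in\Bbbk[x]\setminus\Bbbk$,
$\eta\in\Bbbk(x)^\times$, $z\in\ZZ\setminus\{0\}$, and
\begin{equation}\label{ode}\tag{E3.1.1}
u\,p_1(u)=z\,x\,u'\,p_2(x).
\end{equation}
For such a map, $\deg p_2=(\deg p_1)(\deg u)$. It is an isomorphism if and
only if $\deg u=1$ and $z=\pm1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $u,v$ be the images of $x,y$. By Theorem \ref{main}(1) with $h=x$,
the element $u$ is a polynomial, and it is not constant. Lemma \ref{key}
bounds the degree of $p_1(u)=[u,v]$ by $\deg\bfg-2$.

(2) As in \cite[Corollary 3.12]{GZ}, we use two frames. The flag of
$K_{p_2}$ is a polynomial in each of the frames $(x,y)$ and $(x,y^{-1})$, so
$u\in\Bbbk[x,y]\cap\Bbbk[x,y^{-1}]=\Bbbk[x]$. Now
$$p_1(u)=[u,v]=p_2(x)\,\frac{xu'}{u}\,\frac{yv_y}{v},$$
whence $yv_y/v\in\Bbbk(x)$. Write $v=\eta y^z$, where $\eta$ has neither a
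zero nor a pole at $y=0$. Then $y\eta_y/\eta=yv_y/v-z$ is independent of $y$
and vanishes at $y=0$, so $\eta\in\Bbbk(x)$. The display becomes
\eqref{ode}, which forces $z\ne0$.

Conversely, such data satisfy $[u,\eta y^z]=p_1(u)$ and so define a Poisson
morphism. The degree formula follows from \eqref{ode}, and the image has
index $|z|\deg u$.
\end{proof}

\begin{corollary}
Let $p\in\Bbbk[x]$ have degree $d\ge2$.
\begin{enumerate}
\item {\rm(Isomorphism Problem)} $K_p\cong K_{p_2}$ if and only if
$u\,p(u)=\pm ax\,p_2(x)$ for some $u=ax+b$ with $a\in\kx$, $b\in\Bbbk$.
\item {\rm(Automorphism Problem)} Let $\Theta$ be the group of substitutions
$u$ as in {\rm(1)} with $p_2=p$. Then $\Theta$ is cyclic of order dividing
$2d$, and $\Aut_{Poi}(K_p)\cong\Bbbk(x)^\times\rtimes\Theta$.
\item {\rm(Dixmier Problem)} $K_p$ has the Dixmier property if and only if
$p$ has a nonzero root in $\overline\Bbbk$.
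\end{enumerate}
\end{corollary}

\begin{proof}
Part (1) restates Proposition \ref{two}(2). For an endomorphism of $K_p$,
equation \eqref{ode} shows that $u=ax+b$, that $z=a^d$, and that $u$
permutes the roots of $xp(x)$, preserving multiplicities.

(2) Since $u$ fixes the mean of these roots, it is determined by $a$, and
$a^{2d}=1$ for $u\in\Theta$. The maps $x\mapsto u$, $y\mapsto y^{a^d}$ form
a complement to the normal subgroup of maps $x\mapsto x$, $y\mapsto\eta y$.

(3) If $xp(x)$ has two distinct roots, some iterate of $u$ fixes both and so
is the identity. Then the integer $z=a^d$ is a root of unity, so $z=\pm1$.
Otherwise $p$ is a monomial, and $x\mapsto2x$, $y\mapsto y^{2^d}$ is an
endomorphism that is not surjective.
\end{proof}

The last map, with $d=1$, shows that $\Kweyl\cong K_x$ lacks the Dixmier
property. So does $K_q$, by the following example of
\cite[Example 4.11]{GZ}, which \eqref{add} makes easy to check.

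\begin{example}
In $K_q$, let $A,B,C$ be the values of $t-t^{-1}$ at $t=x,y,xy$, and let
$\alpha,\beta,\gamma$ be the corresponding values of $(t^2+1)/(t^2-1)$. Then
$(\alpha+\beta)\gamma=\alpha\beta+1$, and so
$$[A/B,\,C/B]=[A,C]-[A,B]-[B,C]=q(\alpha\gamma-\alpha\beta+\beta\gamma)=q .$$
Thus $\Bbbk(A/B,C/B)\cong K_q$. This subfield is proper, being fixed by
$(x,y)\mapsto(x^{-1},y^{-1})$.
\end{example}

\begin{corollary}[Embedding Problem]
Let $m,n\ge1$ and $q,q'\in\kx$.
\begin{enumerate}
\item $K_{x^m}$ embeds in $K_{x^n}$ if and only if $m\mid n$.
\item Neither of $K_q$ and $K_{x^n}$ embeds in the other.
\item $K_{q'}$ embeds in $K_q$ if and only if $q'\in\ZZ q$.
\end{enumerate}
Hence these fields are pairwise non-isomorphic, except that
$K_q\cong K_{-q}$.
\end{corollary}

\begin{proof}
If $n=mj$, then $[jx^j,y^z]=(jx^j)^m$ in $K_{x^n}$ for $z=j^{m-1}$. The
converse in (1) is trivial for $m=1$, and follows from Proposition
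\ref{two}(2) for $m\ge2$.

By Lemma \ref{key}, each $[u,v]$ in $K_{x^n}$ has the form $x^{n+1}yc/e$
with $e$ squarefree. It vanishes along $x=0$, so it cannot equal $q$.

The rest follows, as in \cite{GZ}, from \cite[Proposition 5.2]{GL}: in
$K_q$, no bracket $\{u,v\}$ is a nonzero scalar, and the scalars of the form
$[u,v]$ are exactly the elements of $\ZZ q$. The second statement is (3).
The first completes (2), because $K_{x^n}$ contains a copy of
$K_x\cong\Kweyl$. Finally, exchanging $x$ and $y$ gives $K_q\cong K_{-q}$.
\end{proof}

\section{Families (3) and (4): products of linear factors}

Here $\bff=cl_1\cdots l_n$, where $c\in\kx$ and the $l_i\in\Bbbk[x,y]$ have
degree one. The small cases reduce to Section 3 by changes of variables.
\begin{itemize}
\item A homogeneous $\bff$ with at most two distinct factors becomes a
monomial after a linear substitution.
\item A homogeneous cubic with three distinct factors becomes $c\,xy(x+y)$.
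Then $X=1/x$ and $Y=1/x+1/y$ satisfy $\{X/(cY),Y\}=1$, giving $\Kweyl$.
\item If $\bff=f(x)g(y)$ with $\deg g\le2$, a fractional linear substitution
in $y$ makes $g$ a scalar or a scalar multiple of $y$. This gives $\Kweyl$
or, after translating $x$, a member of family (2).
\end{itemize}

Call $l_i$ and $l_j$ \emph{transverse} if $J(l_i,l_j)\ne0$, and
\emph{parallel} otherwise. From now on we assume the hypothesis of
\cite[Lemma 6.2]{GZ}:
\begin{equation}\label{T}\tag{E4.0.1}
\begin{gathered}
\text{the $l_i$ are pairwise non-associate, and}\\
\text{each is transverse to at least three others.}
\end{gathered}
\end{equation}
It holds when $\bff$ is squarefree and homogeneous of degree at least $4$,
and when $\bff=f(x)g(y)$ with $f$ and $g$ squarefree of degree at least $3$.
The next proof retains from that lemma the idea of choosing a factor of
largest order.

\begin{proposition}\label{rigid}
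Let $\varphi:K\{\bff\}\to K\{\bfg\}$ be a Poisson morphism, where
$\bfg\in\Bbbk[x,y]$. Then $\varphi(x),\varphi(y)\in\Bbbk[x,y]$ and
$\deg\bfg\ge n$. If $\deg\bfg=n$, then $\varphi$ is an invertible affine
substitution.
\end{proposition}

\begin{proof}
Put $L_k:=\varphi(l_k)$. For transverse $l_i,l_j$, applying $\varphi$ to
$\{l_i,l_j\}=J(l_i,l_j)\bff$ gives
\begin{equation}\label{prod}\tag{E4.1.1}
[L_i,L_j]=\lambda\prod_{k\ne i,j}L_k\qquad\text{with }\lambda\in\kx .
\end{equation}

Suppose that $\varphi(x)$ or $\varphi(y)$ has a pole along a prime $\pi$.
Choose $j$ so that the order $\ord_\pi L_j$ is maximal, and let $k\ne j$. If
$l_k$ is transverse to $l_j$, then $\varphi(x)$ and $\varphi(y)$ are linear
combinations of $1,L_j,L_k$, so $\ord_\pi L_k<0$. If $l_k$ is parallel to
$l_j$, then $1$ is a linear combination of $L_j,L_k$, so
$\ord_\pi L_k\le0$. Take any $l_i$ transverse to $l_j$. By \eqref{T}, the
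right side of \eqref{prod} has a pole of order at least $2$ along $\pi$,
contradicting Lemma \ref{key}.

So $\varphi(x)$, $\varphi(y)$, and all the $L_k$ are nonconstant
polynomials. Taking degrees in \eqref{prod} and using Lemma \ref{key} again,
$$n-2\le\sum_{k\ne i,j}\deg L_k\le\deg\bfg-2 .$$
By \eqref{T}, each index $k$ lies outside some transverse pair $i,j$. Hence,
if $\deg\bfg=n$, all the $L_k$ have degree one. So do $\varphi(x)$ and
$\varphi(y)$, and the substitution is invertible because $\varphi$ is
injective.
\end{proof}

\begin{corollary}\label{aff}
The field $K\{\bff\}$ has flag height $n$. Moreover:
\begin{enumerate}
\item {\rm(Dixmier Problem)} Every Poisson endomorphism of $K\{\bff\}$ is an
affine automorphism.
\item {\rm(Isomorphism Problem)} If $\bfg$ is also a product of linear
factors satisfying \eqref{T}, then the isomorphisms $K\{\bff\}\to K\{\bfg\}$
are the invertible affine substitutions $\varphi$ with
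$\varphi(\bff)=(\det\varphi)\,\bfg$. They are linear if $\bff$ and $\bfg$
are homogeneous.
\end{enumerate}
\end{corollary}

\begin{proof}
Combine Proposition \ref{rigid} with \eqref{poi}; in (2), applying the
proposition in both directions gives $\deg\bfg=n$. In the homogeneous case
each $\varphi(l_i)$ divides $\bfg$, so it is homogeneous.
\end{proof}

\begin{theorem}[Automorphism Problem; {\cite[Theorem 6.6]{GZ}}]
There is an exact sequence
$$1\to C\to\Aut_{Poi}(K\{\bff\})\to\mathbb S_n$$
in which $C$ embeds in $\mu_{n-2}:=\{\gamma\in\kx\mid\gamma^{n-2}=1\}$. In
particular, $|{\Aut_{Poi}}(K\{\bff\})|\le(n-2)\,n!$. If $\bff$ is
homogeneous, then $C\cong\mu_{n-2}$.
\end{theorem}

\begin{proof}
By Corollary \ref{aff}, automorphisms permute the $l_i$ up to scalars. Let
$C$ be the kernel of this action. After an affine change of variables, $x$
and $y$ are among the $l_i$, so each $\varphi\in C$ has the form
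$x\mapsto\gamma x$, $y\mapsto\delta y$. If some $l_i$ involves both
variables, then $\gamma=\delta$. If none does, then \eqref{T} supplies
factors $x+b$ and $y+b'$ with $bb'\ne0$, and these force $\gamma=\delta=1$.
In either case, the top-degree terms of $\varphi(\bff)=\gamma^2\bff$ give
$\gamma^{n-2}=1$. For homogeneous $\bff$, each such $\gamma$ occurs, by
\eqref{poi}.
\end{proof}

We now specialize to family (4), and let $n$ denote the degree in $y$.

\begin{theorem}[Automorphism Problem; {\cite[Theorem 7.5]{GZ}}]
Let $\bff=f(x)g(y)$, where $f$ and $g$ are squarefree, split over $\Bbbk$,
and have degrees $m,n\ge3$. Put $m^*:=m-1$ if the mean of the roots of $f$
is a root of $f$, and $m^*:=m$ otherwise. Define $n^*$ from $g$ in the same
way. Let $A:=\Aut_{Poi}(K\{\bff\})$ and
\begin{align*}
G&:=\{\varphi\in A\mid\varphi(x)\in\Bbbk[x],\ \varphi(y)\in\Bbbk[y]\},\\
H&:=\{(\gamma,\delta)\in(\kx)^2\mid
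\gamma^{m^*}=\delta^{n^*}=\gamma^{m-1}\delta^{n-1}=1\}.
\end{align*}
\begin{enumerate}
\item $G$ is a normal subgroup of $A$, and $[A:G]\le2$.
\item $G$ embeds in $H$.
\item If $A\ne G$, then $m^*=n^*=m=n$ and this number is even. Under these
numerical conditions, $G$ is cyclic of order at most $m$.
\item $|A|\le(m-1)(n-1)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Translate $x$ and $y$ so that the roots of $f$, and those of $g$, have mean
zero. Then $m^*$ and $n^*$ count the nonzero roots. By Corollary \ref{aff},
each $\varphi\in A$ comes from an affine map of the plane preserving the
grid $\bff=0$. This map permutes the $mn$ crossing points, so it fixes their
centroid, the origin. It also preserves or exchanges the two directions of
the grid.

(1) $G$ is the kernel of the action on the two directions.

(2) An element of $G$ has the form $x\mapsto\gamma x$, $y\mapsto\delta y$.
Multiplication by $\gamma$ permutes the nonzero roots of $f$, and taking
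their product gives $\gamma^{m^*}=1$. Likewise $\delta^{n^*}=1$. The leading
terms in \eqref{poi} give $\gamma^{m-1}\delta^{n-1}=1$.

(3) An element $\varphi\in A\setminus G$ has the form $x\mapsto\gamma y$,
$y\mapsto\delta x$, which requires $m=n$. Put $\epsilon:=\gamma\delta$. The
leading terms in \eqref{poi} give $\epsilon^{m-1}=-1$, while (2) applied to
$\varphi^2$ gives $\epsilon^{m^*}=\epsilon^{n^*}=1$. So $m^*=n^*=m$ and
$\epsilon=-1$, and $m$ is even. Under these conditions
$H=\{(\gamma,\gamma^{-1})\mid\gamma^m=1\}$.

(4) If $m^*=m$, then $\gamma=\delta^{n-1}$ on $H$, so $|H|\le n$. Similarly,
$|H|\le m$ if $n^*=n$. Otherwise $|H|\le m^*n^*=(m-1)(n-1)$. In all cases
$|G|\le(m-1)(n-1)$. If $A\ne G$, then (3) gives $m=n\ge4$ and
$|A|\le2m\le(m-1)^2$.
\end{proof}

\end{document}
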